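\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\textbf{Generalized Spectral Characterization of Graphs: A Stability Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \textit{determined by its generalized spectrum} (DGS) if its spectrum and that of its complement identify it up to isomorphism. Wang showed that an odd prime dividing the determinant of the walk-matrix $W$ exactly once cannot occur in the denominators of an orthogonal matrix $Q$ realizing generalized cospectrality. We prove a quantitative form of this theorem for every controllable graph. Let $m^2$ be the largest square dividing $2^{-\lfloor n/2\rfloor}\det W$. Then $Q$ differs from a signed permutation matrix by a matrix of rank at most $10\log_2m$ and squared Frobenius norm at most $8\log_2m$. The order $\log m$ is best possible, and a companion inequality for vertex subsets has the best possible constant. It follows that if the maximum degree is $\Delta$, then every generalized cospectral mate arises by changing at most $16\Delta^2\log_2m$ adjacencies. If moreover the minimum degree is at least two and the girth is $g$, then the graph is DGS whenever $m\le2^{\sqrt g/(26\Delta)}$.
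\end{abstract}

\section{Introduction}

All graphs in this paper are simple. Let $G$ be a graph on $n$ vertices with adjacency matrix $A=A(G)$. Its \textit{generalized spectrum} consists of the spectra of $G$ and of its complement. A \textit{mate} of $G$ is a non-isomorphic graph with the same generalized spectrum, and $G$ is \textit{DGS} if it has no mate. For the background of spectral characterization problems we refer to \cite{DH}.

Wang and Xu \cite{WX} reduced the DGS problem, for graphs with a non-singular walk-matrix $W$, to the study of certain rational orthogonal matrices $Q$. Wang \cite{W13} proved that an odd prime can occur in the denominators of $Q$ only if its square divides $\det W$. He later treated the prime $2$ and concluded that $G$ is DGS if $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free \cite{W17}.

Much of the subsequent work asks what survives when square factors are present. Further conditions for excluding a prime were found in \cite{QWWZ,GWW,WTW}. The exponent of a prime in the denominators was bounded by Qiu et al.\ \cite{QWWZ} and by Wang, Luo and Wang \cite{WLW}, and the number of mates by Raza et al.\ \cite{RASA}. On the probabilistic side, Xiang \cite{X} proved that almost all graphs are DGS.

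Here we ask how different a mate can be from $G$. Our answer is that the distance from $Q$ to a signed permutation matrix is at most \emph{logarithmic} in the largest square divisor of $2^{-\lfloor n/2\rfloor}\det W$, with absolute constants. No assumption is made on the primes involved or on the Smith normal form of $W$. Wang's theorems correspond to distance zero. The main new ingredient is an inequality between the denominators of the minors of $Q$ and the extent to which $Q$ mixes the coordinates. It is similar in spirit to the work of Aaronson and Nguyen \cite{AN} on orthogonal matrices that nearly preserve the hypercube.

Section 2 collects the known results and the notation. The stability theorem is proved in Section 3. In Section 4 we deduce that all mates of $G$ are close to $G$, and we obtain a DGS criterion that allows large square factors. Section 5 contains some open problems.

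\section{Preliminaries}

We write $e$ for the all-one vector, $e_i$ for the standard basis vectors, $J=ee^T$, and $\|\cdot\|$ for the Frobenius norm. The symbol $\log$ denotes the logarithm to base $2$. For $X\subseteq[n]=\{1,\dots,n\}$, let $D_X$ be the diagonal $(0,1)$-matrix with ones in the positions of $X$.

The \textit{walk-matrix} of $G$ is $W=[e,Ae,\dots,A^{n-1}e]$, and $G$ is \textit{controllable} if $\det W\neq0$. Let $\mathcal G_n$ be the set of controllable graphs on $[n]$. For $G\in\mathcal G_n$, let $\mathcal Q_G$ be the set of rational orthogonal matrices $Q$ such that $Qe=e$ and $Q^TAQ$ is the adjacency matrix of a graph.

\begin{theorem}[Johnson and Newman \cite{JN}; Wang and Xu \cite{WX}]\label{JN}
Let $G\in\mathcal G_n$. A graph $H$ on $[n]$ has the same generalized spectrum as $G$ if and only if $A(H)=Q^TAQ$ for some $Q\in\mathcal Q_G$.
\end{theorem}

The \textit{level} of $Q$ is the least positive integer $\ell$ for which $\ell Q$ is integral. The result to be strengthened is the following.

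\begin{theorem}[Wang \cite{W13}]\label{Wang}
Let $G\in\mathcal G_n$, and let $Q\in\mathcal Q_G$ have level $\ell$. An odd prime $p$ with $p^2\nmid\det W$ does not divide $\ell$.
\end{theorem}

Wang, Luo and Wang \cite{WLW} proved that $2v_p(\ell)\le v_p(\det W)$ if $p$ is odd and $W$ has rank $n-1$ modulo $p$, where $v_p$ is the $p$-adic valuation. They conjectured that the rank condition is unnecessary.

The number $2^{-\lfloor n/2\rfloor}\det W$ is an integer \cite{W13}. We define $m=m(G)$ to be the largest positive integer such that
$$m^2\ \big|\ 2^{-\lfloor n/2\rfloor}\det W.$$

The level is too coarse for our purpose: a direct sum of many copies of one matrix has the same level as that matrix. By the Smith normal form, a rational orthogonal matrix can be written as
\begin{equation}\label{snf}
Q=U\diag(a_1/\ell_1,\dots,a_n/\ell_n)V,
\end{equation}
where $U,V$ are unimodular and the fractions are reduced, with $\ell_i>0$. The \textit{index} of $Q$ is
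$$N=\ell_1\ell_2\cdots\ell_n=[\,Q\Z^n:\Z^n\cap Q\Z^n\,].$$
This is the coincidence index of crystallography \cite{B}. By (\ref{snf}) and the Cauchy--Binet formula, \emph{every minor of $Q$ is an integer multiple of $1/N$}. In particular $\ell\mid N$.

\section{A stability theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $G\in\mathcal G_n$, and let $Q\in\mathcal Q_G$ have index $N$.

\noindent(a) $N$ divides $m$.

\noindent(b) For every $X\subseteq[n]$ there is a set $Y\subseteq[n]$ such that
$$\|D_XQ-QD_Y\|^2\le2\log N\le2\log m.$$

\noindent(c) There is a signed permutation matrix $P$ such that
$$\|Q-P\|^2\le8\log N\le8\log m,\qquad \rank(Q-P)\le10\log N\le10\log m.$$
\end{theorem}

Part (a) is the arithmetic input. Since $\ell\mid N$, it contains Theorem \ref{Wang} and the bound of \cite{WLW}. Parts (b) and (c) are the stability statements. We prove them first, for arbitrary rational orthogonal matrices.

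The next proof uses the entropy bound of Anari, Oveis Gharan and Vinzant \cite{AOV} in the determinantal case, where it follows from Hadamard's inequality.

\begin{lemma}\label{entropy}
Let $Q$ be a rational orthogonal matrix of index $N$, let $X\subseteq[n]$, and put $\rho_j=\sum_{i\in X}Q_{ij}^2$. Then, with $0\log(1/0)=0$,
$$\sum_{j=1}^n\rho_j\log(1/\rho_j)\le2\log N.$$
\end{lemma}

\begin{proof}
We may assume $X\ne\emptyset$. Let $c_1,\dots,c_n$ be the columns of the submatrix formed by the rows in $X$. Then $\sum_jc_jc_j^T=I$ and $\|c_j\|^2=\rho_j$. For $Y\subseteq[n]$ with $|Y|=|X|$, put $\pi(Y)=(\det Q_{X,Y})^2$. By the Cauchy--Binet formula,
$$\sum_Y\pi(Y)=1,\qquad\sum_{Y\not\ni j}\pi(Y)=\det(I-c_jc_j^T)=1-\rho_j.$$
Hence $\sum_{Y\ni j}\pi(Y)=\rho_j$. If $\pi(Y)>0$, then $\pi(Y)\ge N^{-2}$, while $\pi(Y)\le\prod_{j\in Y}\rho_j$ by Hadamard's inequality. For every such $Y$ we therefore have
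$$\sum_{j\in Y}\log(1/\rho_j)\le2\log N.$$
Multiply by $\pi(Y)$ and sum over $Y$.
\end{proof}

\begin{lemma}\label{close}
The bounds in terms of $N$ in Theorem \ref{main} (b) and (c) hold for every rational orthogonal matrix $Q$ of index $N$.
\end{lemma}

\begin{proof}
Given $X$, take $Y=\{j:\rho_j>1/2\}$. Then
$$\|D_XQ-QD_Y\|^2=\sum_j\min(\rho_j,1-\rho_j).$$
We have $\rho\log(1/\rho)\ge\rho$ on $[0,\frac12]$, and $\rho\log(1/\rho)\ge1-\rho$ on $[\frac12,1]$ by concavity. So (b) follows from Lemma \ref{entropy}.

For (c), let $h$ be the binary entropy function. For $|x|\le1$,
$$h\Big(\frac{1+x}2\Big)=1-\frac1{\ln2}\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}\ge1-x^2.$$
Given $\sigma\in\{\pm1\}^n$, apply Lemma \ref{entropy} to $X=\{i:\sigma_i=1\}$ and to its complement, and add. This gives
$$\sum_j\Big(1-\Big(\sum_i\sigma_iQ_{ij}^2\Big)^2\Big)\le\sum_jh(\rho_j)\le4\log N.$$
Averaging over all $\sigma$, we obtain
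$$n-\sum_{i,j}Q_{ij}^4\le4\log N.$$
The matrix $(Q_{ij}^2)$ is doubly stochastic, hence a convex combination of permutation matrices by Birkhoff's theorem. So some permutation $\gamma$ satisfies $\sum_jQ_{\gamma(j)j}^2\ge\sum_{i,j}Q_{ij}^4$. Let $P$ be a signed permutation matrix whose non-zero entries are in the positions $(\gamma(j),j)$, with $P_{\gamma(j)j}Q_{\gamma(j)j}\ge0$. Then
$$\|Q-P\|^2=2n-2\sum_j|Q_{\gamma(j)j}|\le2n-2\sum_jQ_{\gamma(j)j}^2\le8\log N.$$

Finally, put $Z=QP^T-I$ and $r=\rank Z=\rank(Q-P)$. The matrix $Z$ is normal, so it has exactly $r$ non-zero eigenvalues $\zeta_1,\dots,\zeta_r$, and $\sum|\zeta_i|^2=\|Q-P\|^2$. The coefficients of its characteristic polynomial are integer combinations of $1$ and of minors of $Q$. Hence $\prod|\zeta_i|\ge1/N$. From $x\ge1+\ln x$ we get $\sum|\zeta_i|^2\ge r-2\ln N$. Thus $r\le8\log N+2\ln N\le10\log N$.
\end{proof}

We turn to (a). Fix $G\in\mathcal G_n$, $Q\in\mathcal Q_G$ and a prime $p$. Let $\cO$ be the localization of $\Z[t_1,\dots,t_n]$ at the prime ideal $(p)$. It is a discrete valuation ring with uniformizer $p$. Denote its valuation by $v$, its fraction field by $F$, its residue field by $\kappa$, and the length of an $\cO$-module by $\len$. Put
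$$L=\cO^n,\qquad L'=Q\cO^n,\qquad\Gamma=L'/(L\cap L').$$
Both lattices are self-dual and contain $e$, and $\len\Gamma=v_p(N)$ by (\ref{snf}).

We first deform $A$ so that $\Gamma$ becomes a cyclic module. Deformations of this kind are familiar from the theory of commuting matrices \cite{MT}.

\begin{lemma}\label{deform}
There is a symmetric matrix $C$, equal to $A$ at $t_1=\dots=t_n=0$, with the following properties. Both $C$ and $Q^TCQ$ have entries in $\Z[t_1^2,\dots,t_n^2]$ and diagonal entries divisible by $2$. Moreover, $\Gamma$ is generated by one element as an $\cO[C]$-module.
\end{lemma}

\begin{proof}
In the notation of (\ref{snf}), put $u_i=(a_i/\ell_i)Ue_i$ and $u_i'=(U^T)^{-1}e_i$. The $u_i$ form a basis of $Q\Z^n$, and the $\ell_iu_i$ form a basis of $K=\Z^n\cap Q\Z^n$. The product $u_j^Tu_i'$ equals $a_i/\ell_i$ for $j=i$ and $0$ otherwise. Since $Q\Z^n$ is self-dual, $\ell_iu_i'\in K$. Define
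$$A_i=\ell_i(u_iu_i'^T+u_i'u_i^T),\qquad C=A+\sum_it_i^2A_i.$$
Both $A_i$ and $Q^TA_iQ$ have the form $xy^T+yx^T$ with $x,y\in\Z^n$. This proves the assertion on the entries, and shows that $C$ preserves $L$ and $L'$.

Modulo $K$ we have $A_iu_i\equiv a_iu_i$ and $A_iu_j\equiv0$ for $j\ne i$. The space $\Gamma/p\Gamma$ has as a basis the $u_i$ with $p\mid\ell_i$, and for these $p\nmid a_i$. In this basis $C$ acts as a constant matrix plus $\diag(a_it_i^2)$. Let $y$ be the sum of these $u_i$ and $d$ their number. The determinant of $y,Cy,\dots,C^{d-1}y$ in $\Gamma/p\Gamma$ is a polynomial in the $t_i$. Its part of highest degree is the Vandermonde determinant of the $a_it_i^2$, which is non-zero in $\kappa$. By Nakayama's lemma, $y$ generates $\Gamma$.
\end{proof}

Let $W_C=[e,Ce,\dots,C^{n-1}e]$. It is non-singular because it specializes to $W$. The next proof uses the cyclic structure of the dual of the walk lattice, which also underlies the local theory in \cite{X}. The use of a square root of the characteristic polynomial modulo $2$ goes back to \cite{W17}; see also \cite{QWWZ,WTW}.

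\begin{lemma}\label{tri}
There are a $C$-invariant lattice $\Lambda\supseteq L+L'$, a vector $\delta_0\in\Lambda$ and a symmetric $\cO$-trilinear map $\tau:\Lambda^3\to F/\cO$ such that

\noindent(i) $\len(\Lambda/L)=v(2^{-\lfloor n/2\rfloor}\det W_C)$;

\noindent(ii) $\tau(Cx,y,z)=\tau(x,Cy,z)$ and $\tau(\delta_0,y,z)=y^Tz+\cO$;

\noindent(iii) $\tau(x,y,z)=0$ if $x,y$ both lie in $L$ or both lie in $L'$.
\end{lemma}

\begin{proof}
Let $\varphi(\lambda)=\det(\lambda I-C)$. For $x,y\in F^n$ put
$$\langle x,y\rangle=x^T(\lambda I-C)^{-1}y=\sum_{j\ge0}(x^TC^jy)\lambda^{-j-1},\qquad g_{xy}=\varphi\langle x,y\rangle,\qquad f_x=g_{ex}.$$
Here $g_{xy}$ is a polynomial of degree less than $n$. Its coefficients lie in $\cO$ if $x,y$ both lie in $L$ or both lie in $L'$. Write $\Res$ for the coefficient of $\lambda^{-1}$.

Let $M^*=\{x\in F^n:W_C^Tx\in\cO^n\}$. Then $x\in M^*$ if and only if $f_x\in\cO[\lambda]$. Also $L+L'\subseteq M^*$ and $\len(M^*/L)=v(\det W_C)$.

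Define $\delta$ by $W_C^T\delta=e_n$. Then $\langle e,\delta\rangle$ begins with $\lambda^{-n}$, so it equals $1/\varphi$. Hence $\langle e,f(C)\delta\rangle=f/\varphi$ whenever $\deg f<n$. As $x\mapsto\langle e,x\rangle$ is injective, $x=f_x(C)\delta$ for all $x$. The form
$$\tau_0(x,y,z)=\delta^Tf_x(C)f_y(C)f_z(C)\delta$$
is symmetric and trilinear. It satisfies $\tau_0(Cx,y,z)=\tau_0(x,Cy,z)$ and $\tau_0(\delta,y,z)=y^Tz$, and
\begin{equation}\label{res}
\tau_0(x,y,z)=x^Tf_z(C)y=\Res(f_zg_{xy}/\varphi)=\Res\big(g_{xy}\langle e,z\rangle\big).
\end{equation}
If $p$ is odd, we may therefore take $\Lambda=M^*$, $\delta_0=\delta$ and $\tau=\tau_0+\cO$.

Now let $p=2$, and denote reduction modulo $2$ by a bar. The matrix $\bar C$ is alternating, so its principal minors of odd order vanish. Also, the coefficients of $\bar\varphi$ are squares in $\kappa$. Hence
$$\bar\varphi=\lambda^\epsilon\nu^2,$$
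where $\epsilon=n-2\lfloor n/2\rfloor$ and $\nu\in\kappa[\lambda]$ is monic of degree $\lfloor n/2\rfloor$. Put
$$\mu=\lambda^\epsilon\nu,\qquad\Lambda=\{x\in M^*:\nu\mid\bar f_x\}.$$
This lattice is $C$-invariant, and $\len(M^*/\Lambda)=\lfloor n/2\rfloor$. For $x\in\Lambda$ write $\bar f_x=\nu r_x$. Then $\overline{\langle e,x\rangle}=r_x/\mu$ and $r_{Cx}\equiv\lambda r_x\pmod\mu$.

Let $x\in L\cup L'$. By Lemma \ref{deform} and $Qe=e$, we have $x^TCx\equiv0$ and $x^Tx\equiv(e^Tx)^2$ modulo $2$. Applying this to each $C^jx$ gives $\langle x,x\rangle\equiv\lambda\langle e,x\rangle^2$, that is,
$$\nu^2\bar g_{xx}=\lambda^{1-\epsilon}\bar f_x^{\,2}.$$
It follows that $\nu\mid\bar f_x$ and $\bar g_{xx}=\lambda^{1-\epsilon}r_x^2$. In particular $L+L'\subseteq\Lambda$, and (i) holds.

Suppose that $x,y$ both lie in $L$ or both lie in $L'$. By Jacobi's theorem on the minors of the adjugate, $\varphi$ divides $g_{xx}g_{yy}-g_{xy}^2$ in $\cO[\lambda]$. So $\lambda^\epsilon\nu^2$ divides $(\bar g_{xy}-\lambda^{1-\epsilon}r_xr_y)^2$, whence
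\begin{equation}\label{gxy}
\bar g_{xy}\equiv\lambda^{1-\epsilon}r_xr_y\pmod\mu.
\end{equation}
Take $\delta_0=2\delta$ and
$$\tau(x,y,z)=\tfrac12\Big(\tau_0(x,y,z)+\Res\big(\lambda^{1-\epsilon}r_xr_yr_z/\mu\big)\Big)+\cO.$$
This is well defined, since half of an element of $\kappa=\cO/2\cO$ is an element of $F/\cO$. It is symmetric and trilinear. Property (ii) holds because $r_{Cx}\equiv\lambda r_x\pmod\mu$ and $r_{2\delta}=0$. In the situation of (iii), equations (\ref{res}) and (\ref{gxy}) show that the first term in the bracket lies in $\cO$ and reduces to the second. So $\tau$ vanishes.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $y\in L'$ generate $\Gamma$ over $\cO[C]$, and consider the linear map
$$\Lambda\to\operatorname{Hom}(L,F/\cO),\qquad x\mapsto\tau(x,y,\cdot\,).$$
By Lemma \ref{tri} (iii) and symmetry, it vanishes on $L$ and on $L'$. By (ii), it sends $f(C)\delta_0$ to the functional $z\mapsto(f(C)y)^Tz+\cO$, for every $f\in\cO[\lambda]$. Since $L$ is self-dual, these functionals form a module isomorphic to $(\cO[C]y+L)/L=(L+L')/L\cong\Gamma$. Therefore
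$$v(2^{-\lfloor n/2\rfloor}\det W_C)=\len\frac{\Lambda}{L+L'}+\len\frac{L+L'}{L}\ge2\len\Gamma=2v_p(N).$$
The same lower bound then holds for the valuation of each coefficient of the polynomial $2^{-\lfloor n/2\rfloor}\det W_C$. Its constant term is $2^{-\lfloor n/2\rfloor}\det W$. As $p$ was arbitrary, (a) follows. Parts (b) and (c) follow from (a) and Lemma \ref{close}.
\end{proof}

We close this section with three remarks.

\medskip
i) \emph{The constant $2$ in (b) is best possible.} Let $G_1$ be the complement of the graph on $[9]$ with edges
$$15,\ 16,\ 17,\ 19,\ 25,\ 28,\ 29,\ 36,\ 38,\ 39,\ 47,\ 49,\ 56,\ 68.$$
A direct computation gives $\det W(G_1)=\pm2^4\cdot2^2\cdot11$ and $\det A(G_1)\ne0$. Thus $m(G_1)=2$. The set $\{1,2,3,4\}$ is a clique, and every other vertex has $0$ or $2$ neighbours in it. By Godsil--McKay switching \cite{GM},
$$Q_1=(\tfrac12J_4-I_4)\oplus I_5\in\mathcal Q_{G_1}.$$
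For $X=\{1,2\}$ we have $\rho_1=\dots=\rho_4=\frac12$. Hence $\|D_XQ_1-Q_1D_Y\|^2\ge2=2\log m$ for every $Y$.

\medskip
ii) \emph{The order $\log m$ in (b) and (c) is best possible.} Let $G_k$ be obtained from $G_1$ by attaching a pendant path with $k-1$ new vertices at every vertex. By a theorem of Wang, Yan and Mao \cite{WYM},
$$\det W(G_k)=\pm(\det A(G_1))^{\lfloor k/2\rfloor}(\det W(G_1))^k.$$
So $G_k$ is controllable and $\log m(G_k)=O(k)$. The matrix $Q_k=I_k\otimes Q_1$ lies in $\mathcal Q_{G_k}$ and has index $2^k$. If $X$ consists of $k$ copies of $\{1,2\}$, the left side of (b) is at least $2k$ for every $Y$.

Moreover, $4k$ columns of $Q_k$ have no entry of absolute value above $\frac12$. Thus $\|Q_k-P\|^2\ge4k$ for every signed permutation matrix $P$. The singular values of $Q_k-P$ are at most $2$, so $\rank(Q_k-P)\ge k$.

\medskip
iii) Here and in the next section, $m$ is used only as an upper bound for $N$. Any prime excluded by another criterion, such as those in \cite{WX,GWW,WTW}, may be removed from $m$.

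\section{Some consequences for the mates of a graph}

The \textit{spread} of a real symmetric matrix is the difference between its largest and smallest eigenvalues. Let $s$ be the spread of $A$, so that $s\le2\Delta$, where $\Delta$ is the maximum degree. Let $s'$ be the spread of the Seidel matrix $S=J-I-2A$. Conjugating $S$ by a diagonal $\pm1$ matrix gives the Seidel matrix of a \textit{Seidel switching} of $G$.

\begin{cor}\label{edit}
Let $G\in\mathcal G_n$ and let $H$ be a mate of $G$. After a suitable relabelling of $H$, the following hold.

\noindent(a) $H$ differs from $G$ in at most $4s^2\log m\le16\Delta^2\log m$ pairs of vertices.

\noindent(b) There is a Seidel switching $G'$ of $G$ which differs from $H$ in at most $s'^2\log m$ pairs and satisfies $\rank(A(H)-A(G'))\le20\log m$.
\end{cor}

\begin{proof}
Take $Q$ from Theorem \ref{JN} and $P$ from Theorem \ref{main}. Relabelling $H$, we may assume that $P$ is diagonal. Put $R=QP=I+Z$.

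For a symmetric matrix $M$ we have $R^TMR-M=R^T(MZ-ZM)$. This matrix has rank at most $2\rank Z$. Passing to an eigenbasis of $M$ shows that its norm is at most $\|Z\|$ times the spread of $M$.

For $M=A$, the integral matrix $B=R^TAR=PA(H)P$ satisfies
\begin{equation}\label{BA}
\|B-A\|^2\le8s^2\log m.
\end{equation}
Since $|B_{ij}|=A(H)_{ij}$, this proves (a).

As $Qe=e$, the Seidel matrix of $H$ is $Q^TSQ$, and so $P(R^TSR-S)P=Q^TSQ-PSP$. Let $G'$ be the graph with Seidel matrix $PSP$. The last difference equals $2(A(G')-A(H))$, and each differing pair contributes $8$ to its squared norm. This proves (b).
\end{proof}

For example, at bounded degree the generalized spectrum determines the independence number, the matching number and the maximum cut of $G$ up to an error $O(\log m)$. For dense graphs with $s'=O(\sqrt n)$, only $O(n\log m)$ pairs can change, apart from a Seidel switching.

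We now turn closeness into equality. A \textit{fort} \cite{FH} is a non-empty set $T$ of vertices such that no vertex outside $T$ has exactly one neighbour in $T$. The last step of the next proof is the standard link between zero forcing and controllability \cite{BDHSY}.

\begin{theorem}\label{fort}
If $G\in\mathcal G_n$ is not DGS, then there are a set $X$ of at most $8s^2\log m$ vertices and a fort all of whose vertices are at distance less than $10\log m$ from $X$.
\end{theorem}

\begin{proof}
Let $H$ be a mate, and keep the notation of the previous proof. Put $r=\rank Z$, so that $1\le r\le10\log m$. Let $X$ index the non-zero rows of $B-A$. By (\ref{BA}), $|X|\le8s^2\log m$. Let $Y$ be the set of vertices at distance at least $r$ from $X$ in $G$. For $w\in Y$ and $j<r$, the vector $A^je_w$ vanishes on $X$. By induction,
\begin{equation}\label{local}
A^je_w=B^je_w\qquad(w\in Y,\ 0\le j\le r).
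\end{equation}

We claim that
\begin{equation}\label{all}
(A^j)_{ww'}=(B^j)_{ww'}\qquad\text{for all }w,w'\in Y\text{ and all }j\ge0.
\end{equation}
Since $\ker Z$ has codimension $r$, the increasing chain of subspaces $\sum_{i\le j}B^i\ker Z$ is stationary from $j=r$ on. Hence
$$\mathcal V=\Big(\sum_{i\le r}B^i\ker Z\Big)^{\perp}$$
is $B$-invariant, and $\dim\mathcal V\le r$.

For $\eta\in\ker Z$, the relation $RB^j=A^jR$ gives $ZB^j\eta=(A^j-B^j)\eta$. By (\ref{local}), this vector vanishes on $Y$ when $j\le r$. Thus $z_w:=Z^Te_w$ lies in $\mathcal V$ for every $w\in Y$. From $A^j=RB^jR^T$ we get
$$(A^j-B^j)_{ww'}=z_w^TB^j(e_{w'}+z_{w'})+e_w^TB^jz_{w'}.$$
As a sequence in $j$, the right side satisfies the linear recurrence given by the characteristic polynomial of $B$ on $\mathcal V$, which has order at most $r$. Its first $r+1$ terms vanish by (\ref{local}). This proves (\ref{all}).

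Let $\Omega\subseteq\Z^n$ be the group generated by the vectors $A^je_w$ with $w\in Y$ and $j\ge0$. Suppose that $\Omega=\Z^n$. By (\ref{all}), the assignment $A^je_w\mapsto B^je_w$ preserves inner products. It therefore extends to an orthogonal matrix $\Theta$ with $\Theta A=B\Theta$. Since $\Theta\Z^n\subseteq\Z^n$, it is a signed permutation matrix. Taking absolute values of the entries of $B=\Theta A\Theta^T$ gives $H\cong G$, a contradiction.

Hence $T=\{i:e_i\notin\Omega\}$ is non-empty, and it is disjoint from $Y$. Suppose that some $w\notin T$ has a unique neighbour $i$ in $T$. Then $Ae_w\in\Omega$, and subtracting the basis vectors of the other neighbours gives $e_i\in\Omega$, which is impossible. So $T$ is a fort.
\end{proof}

For $m=1$ the conclusion cannot hold, so Theorem \ref{fort} includes the criterion of \cite{W17}. For graphs of large girth it permits a square factor that is exponentially large in the square root of the girth.

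\begin{cor}\label{girth}
Let $G\in\mathcal G_n$ have minimum degree at least two, maximum degree $\Delta$ and girth $g$. If $m\le2^{\sqrt g/(26\Delta)}$, then $G$ is DGS.
\end{cor}

\begin{proof}
Suppose not. Then $m\ge2$. Take $X$, $T$ and $r$ as in the last proof. The fort $T$ and its neighbours induce a subgraph of minimum degree at least two. So the vertices within distance $r$ of $X$ induce a subgraph that contains a cycle.

This subgraph has a spanning forest consisting of $|X|$ trees of depth at most $r$, rooted in $X$. Contracting these trees leaves a multigraph with a cycle of length at most $|X|$, possibly a loop. It lifts to a cycle of $G$ of length at most $|X|(2r+1)$. Therefore
$$g\le32\Delta^2\log m\cdot21\log m<(26\Delta\log m)^2,$$
contrary to the assumption.
\end{proof}

\section{Concluding remarks and open problems}

We have shown that Wang's exclusion criterion is stable: a square factor $m^2$ allows the matrices in $\mathcal Q_G$ to depart from signed permutations by only $O(\log m)$, both in rank and in squared norm. This order is optimal, and so is the constant in Theorem \ref{main} (b). We have not determined the best constants in (c). By Remark ii), the best constant in the bound $\|Q-P\|^2\le8\log N$ lies between $4$ and $8$.

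\medskip
\noindent\textbf{Problem 1.} \textit{Does every rational orthogonal matrix of index $N$ satisfy $\|Q-P\|^2\le4\log N$ for some signed permutation matrix $P$?}
\medskip

The corresponding guess for the rank, $\rank(Q-P)\le\log N$, is false. Choose representatives of the $13$ points of the projective plane over $\mathbb F_3$, and let $3Q_{xy}\in\{0,\pm1\}$ be the residue of $x^Ty$. Then $Q$ is orthogonal and $3Q$ has rank $3$ modulo $3$, so $N=27$. On the other hand, $\|Q-P\|^2\ge52/3$ for every $P$, which forces $\rank(Q-P)\ge5>\log27$.

\medskip
\noindent\textbf{Problem 2.} \textit{Does Corollary \ref{girth} remain true under the condition $m\le2^{cg}$, with $c>0$ depending only on $\Delta$?}

\end{document}
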